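\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\cCFL}{\mathcal{C\!F\!L}}
\newcommand{\cHFL}{\mathcal{H\!F\!L}}
\newcommand{\cbHFL}{\boldsymbol{\mathcal{H\!F\!L}}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\bJ}{\boldsymbol{\mathcal{J}}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\w}{\mathbf{w}}
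\newcommand{\gr}{\mathrm{gr}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Split}{\mathrm{split}}
\newcommand{\Spin}{\mathrm{Spin}^{c}}

\title[Splitting maps and the Vandermonde determinant]{Splitting maps in link Floer homology and divisibility by the Vandermonde determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorem of Alishahi, Gorsky and Liu that the splitting map identifies the full link Floer homology of the torus link $T(n,n)$ with a determinantal ideal. We show that the image and the ideal both consist of the polynomials which become divisible by the Vandermonde determinant once the variables are inverted. The argument produces generators of the homology instead of assuming them. It also recovers the bijection between homogeneous splitting maps and integer points in the permutahedron.
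\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper, we revisit the maps in link Floer homology which Alishahi, Gorsky and Liu \cite{AGL} obtained by pulling apart the components of the torus link $T(n,n)$. Let $\F=\Z/2\Z$. The full link Floer homology $\cHFL(L)$ of an oriented $n$-component link $L\subset S^3$ is a module over
$$
R_{UV}=\F[U_1,\ldots,U_n,V_1,\ldots,V_n,\UU]/(U_iV_i=\UU\ \text{for all}\ i),
$$
and for the unlink $O_n$ it is $R_{UV}$ itself. We write $\cbHFL(L)$ for its completion.

Turning a positive crossing between components $L_i$ and $L_j$, $i<j$, into a negative one gives cobordism maps $\psi_k:\cHFL(L_+)\to\cHFL(L_-)$ indexed by $k\in\Z$, see Section \ref{sec: surgery}. The map in the skein exact triangle of \cite{AGL} and its leading part are
$$
\Psi_{ij}=\sum_{k\in\Z}(-1)^k\psi_k,\qquad \Psi^0_{ij}=\psi_0-\psi_{-1},
$$
the first of which requires completion. By a {\bf splitting sequence} we mean any sequence of such crossing changes leading from $T(n,n)$ to $O_n$. All linking numbers in $T(n,n)$ equal $1$, so each pair $i<j$ occurs exactly once. Composing the $\Psi_{ij}$, or the $\Psi_{ij}^0$, along a splitting sequence gives maps
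$$
\Omega:\cbHFL(T(n,n))\to\cbHFL(O_n),\qquad \Omega^0:\cHFL(T(n,n))\to\cHFL(O_n).
$$
To an $n$-element subset $S=\{(b_1,c_1),\ldots,(b_n,c_n)\}$ of $\Z_{\ge0}^2$ attach the determinant
$$
\Delta_S=\det\left(U_i^{b_j}V_i^{c_j}\right)_{1\le i,j\le n}.
$$
These determinants generate an ideal $\J\subset R_{UV}$, with completion $\bJ$. Our main goal is a new proof of the following.

\begin{theorem}[{\cite[Theorem 1.7, Corollary 1.8]{AGL}}]
\label{thm: main}
The maps $\Omega^0$ and $\Omega$ are the same for all splitting sequences. Moreover:
\begin{itemize}
\item[(a)] $\Omega^0$ is injective with image $\J$. In particular, $\cHFL(T(n,n))\simeq\J$ as $R_{UV}$-modules.
\item[(b)] $\Omega$ is injective with image $\bJ$.
\end{itemize}
\end{theorem}

One can also select just one of $\psi_0,\psi_{-1}$ at each step of a splitting sequence. We call the composition a {\bf homogeneous splitting map}. These maps are governed by the permutahedron $P_n$, the convex hull of the permutations of $(0,1,\ldots,n-1)$. Write $[x]_+=\max(x,0)$.

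\begin{theorem}[{\cite[Theorem 1.5]{AGL}}]
\label{thm: permutahedron}
The Alexander degrees of the homogeneous splitting maps of $T(n,n)$ are exactly the vectors $\pp-\left(\frac{n-1}{2},\ldots,\frac{n-1}{2}\right)$ with $\pp\in P_n\cap\Z^n$. For each $\pp$ there is only one such map $\Omega_{\pp}$, and it is injective. On suitable generators $a_0,\ldots,a_{n-1}$ of $\cHFL(T(n,n))$ it is given by
$$
\Omega_{\pp}(a_r)=\UU^{\binom{r+1}{2}-\sum_i[r-p_i]_+}\prod_{i=1}^nU_i^{[r-p_i]_+}V_i^{[p_i-r]_+}.
$$
\end{theorem}

The extension to L-space links \cite[Theorem 1.6]{AGL} is proved in Section \ref{sec: splitting}.

Here is the idea. Inverting $\UU$ embeds $R_{UV}$ in a ring $\Lambda$ of Laurent polynomials, and turns $\Omega^0$ into multiplication by
$$
\delta=\prod_{i<j}(V_i-V_j).
$$
So the image of $\Omega^0$ lies in $R_{UV}\cap\delta\Lambda$, and it is easy to see that $\J$ lies there too. Lemma \ref{lem: key}, proved by comparing lowest degree terms, shows that $R_{UV}\cap\delta\Lambda$ is generated by $n$ of the determinants $\Delta_S$. The full twist cobordism supplies preimages of these $n$ determinants. Hence the three ideals coincide.

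The only other proof known to us is the original one, which treats the two sides separately. It takes generators of $\cHFL(T(n,n))$ from \cite{BLZ}, which relies on the $h$-function computed in \cite{GH}. It finds generators of $\J$ by a Pieri rule and an induction on subsets of $\Z_{\ge0}^2$. Lemma \ref{lem: key} replaces all three computations. Also, \cite{AGL} passes from $\Omega^0$ to $\Omega$ using relations among the $\psi_k$ for arbitrary links, proved with quasi-stabilizations, births and bands. We do not need these relations, because a map into $\cHFL(O_n)$ is determined by its localization. Our remaining inputs are used in \cite{AGL} as well: the grading formulas, the nonvanishing of blow-up maps, and, for injectivity only, the fact that $T(n,n)$ is an L-space link. We neither use nor reprove the results on arbitrary links in \cite[Theorems 1.1 and 1.2]{AGL}.

The proof also shows that an inclusion observed in \cite[Section 6.4]{AGL} is an equality.

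\begin{corollary}
\label{cor: intersection}
In $R_{UV}$ we have $\J=\bigcap_{i<j}(U_i-U_j,V_i-V_j)$.
\end{corollary}

This is an elementary counterpart of a theorem of Haiman \cite{Haiman} for the polynomial ring, and of the two descriptions of the $y$-ified homology of $T(n,n)$ by Gorsky and Hogancamp \cite{GHog}. Those results suggested the statement of Lemma \ref{lem: key}. Several other ingredients are borrowed. Zemke \cite[Theorem 1.7]{Zemke2} showed that negative definite knot cobordisms act by monomials after localization, and \cite[Section 2.5]{AGL} has a version for links. Knot Floer homology modulo torsion is treated as a monomial ideal in \cite{AE}. The full twist maps, the Vandermonde determinant and the $n$ special determinants all occur in \cite{AGL}, and our normalization of the Alexander grading is used in \cite{AGL2}. What we add is the characterization of both ideals by divisibility.

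\section{Background}

\subsection{Variables and gradings}

Each component $L_i$ of an oriented link $L\subset S^3$ carries two basepoints $w_i,z_i$. The complex $\cCFL(L)$ of \cite{OS-links,Zemke} is free and finitely generated over $R=\F[U_1,\ldots,U_n,V_1,\ldots,V_n]$, and $R$ acts on its homology $\cHFL(L)$ through $R_{UV}$. Signs play no role over $\F$, but we keep them for readability. We write $V^{\kk}=V_1^{k_1}\cdots V_n^{k_n}$, and $\ee_1,\ldots,\ee_n$ for the standard basis of $\Z^n$.

There is a Maslov grading $\gr_{\w}$ and an Alexander grading $A=(A_1,\ldots,A_n)$, with
$$
\gr_{\w}(U_i)=-2,\quad A(U_i)=-\ee_i,\qquad \gr_{\w}(V_i)=0,\quad A(V_i)=\ee_i.
$$
The {\bf normalized Alexander grading} $\overline{A}$, defined by $\overline{A}_i=A_i-\frac12\sum_{j\ne i}\lk(L_i,L_j)$, takes values in $\Z^n$. The generator of $\cHFL(O_n)=R_{UV}$ has $\gr_{\w}=0$ and $\overline{A}=0$.

The power series ring $\widehat{R}=\F[[U_1,\ldots,U_n,V_1,\ldots,V_n]]$ is flat over $R$, so the completed homology is $\cbHFL(L)=\cHFL(L)\otimes_R\widehat{R}$. Equivalently, it is the product of the homogeneous parts of $\cHFL(L)$ for the {\bf total degree} $\sum_iA_i-\gr_{\w}$, in which all $U_i$ and $V_i$ have degree $1$.

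\subsection{Inverting the variables}

The substitution $U_i=\UU V_i^{-1}$ gives an inclusion
$$
R_{UV}\subset\Lambda:=R_{UV}[\UU^{-1}]=\F[\UU^{\pm1},V_1^{\pm1},\ldots,V_n^{\pm1}].
$$
Indeed, $R_{UV}$ is spanned by the monomials in $\UU,U_i,V_i$ in which no $U_i$ appears together with $V_i$, and these go to distinct Laurent monomials. Since $\UU^mV^{\kk}$ has $\gr_{\w}=-2m$ and $A=\kk$, a nonzero homogeneous element of $\Lambda$ is a monomial and is determined by its degrees.

Put $\cHFL^{\infty}(L)=\cHFL(L)[\UU^{-1}]$. This is the homology of $\cCFL(L)$ with all $U_i,V_i$ inverted. Setting all $V_i=1$ identifies each Alexander graded piece of that complex with $\CF^{\infty}(S^3,\w)$, the complex of $S^3$ with basepoints $\w=(w_1,\ldots,w_n)$. The homology of the latter is $\F[\UU^{\pm1}]$, with $1$ in Maslov degree $0$ \cite{OS-links}. Therefore $\cHFL^{\infty}(L)$ is a free $\Lambda$-module of rank one, with a unique generator having $\gr_{\w}=0$ and $\overline{A}=0$. Sending this generator to $1$, we view the localization map as a map
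$$
\iota:\cHFL(L)\to\Lambda .
$$
Its kernel is the $\UU$-torsion. For $L=O_n$ it is the inclusion above.

\begin{definition}
Let $L,L'$ be $n$-component links. An $R$-linear map $F:\cHFL(L)\to\cHFL(L')$ localizes to multiplication by an element $[F]\in\Lambda$, which we call its {\bf symbol}. Thus
\begin{equation}
\label{eq: symbol}
\iota(F(x))=[F]\,\iota(x)\quad\text{for all}\ x\in\cHFL(L).
\end{equation}
\end{definition}

Symbols add under sums and multiply under compositions. A grading preserving isomorphism, such as one induced by an isotopy, has symbol $1$.

\subsection{L-space links}

A link is an {\bf L-space link} if all sufficiently large integral surgeries on it are L-spaces. We use the following standard facts.

\begin{theorem}
\label{thm: L space}
\begin{itemize}
\item[(a)] If $L$ is an L-space link, then $\cHFL(L)$ has no $\UU$-torsion, by the large surgery theorem of \cite{MO}. In other words, $\iota$ is injective.
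\item[(b)] The link $T(n,n)$ is an L-space link \cite{GH}.
\item[(c)] Every sublink of an L-space link is an L-space link \cite{Liu}.
\end{itemize}
\end{theorem}

\subsection{Cobordism maps}

Let $K\subset S^3\setminus L$ be an unknot. Attach a $2$-handle to $S^3\times[0,1]$ along $K\times\{1\}$ with framing $-1$, and call the result $W$. Its outgoing end is again $S^3$, and $L$ becomes a link $L'$ there. We say that $L'$ comes from {\bf blowing down} $K$. Divide each annulus $\Sigma_i=L_i\times[0,1]\subset W$ by two vertical arcs separating $w_i$ from $z_i$. For each $\Spin$ structure $\s$ on $W$, counting holomorphic triangles for the $2$-handle defines an $R$-linear map $F_{\s}:\cHFL(L)\to\cHFL(L')$, see \cite[Section 5]{Zemke}.

\begin{theorem}[{\cite[Theorems 1.4 and 2.14]{Zemke2}}]
\label{thm: grading}
Let $\widehat{\Sigma}_i\in H_2(W)$ be the class of $\Sigma_i$ capped off by Seifert surfaces. The map $F_{\s}$ is homogeneous, of degrees
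$$
\gr_{\w}(F_{\s})=\frac{c_1(\s)^2-2\chi(W)-3\sigma(W)}{4},\qquad
A_i(F_{\s})=\frac{\langle c_1(\s),\widehat{\Sigma}_i\rangle-\sum_j\widehat{\Sigma}_j\cdot\widehat{\Sigma}_i}{2}.
$$
\end{theorem}

\begin{theorem}[Blow-up formula]
\label{thm: blowup}
For every $\s$, the $2$-handle map $\HF^{\infty}(S^3,\w)\to\HF^{\infty}(S^3,\w)$ of $(W,\s)$ is an isomorphism.
\end{theorem}

With one basepoint, the map is multiplication by a power of $\UU$ \cite[Theorem 3.7]{OS-4m}. The number of basepoints does not matter, since adding one induces an isomorphism on homology \cite[Section 6]{OS-links} which commutes with the triangle maps \cite[Section 6]{Zemke-graph}.

\section{Surgery maps}
\label{sec: surgery}

\subsection{Blowing down an unknot}

Orient $K$ and put $\lambda_i=\lk(K,L_i)$. Let $E$ be the generator of $H_2(W)$ oriented so that $E\cdot\widehat{\Sigma}_i=\lambda_i$. Let $\s_k$ be the $\Spin$ structure with $\langle c_1(\s_k),E\rangle=2k+1$.

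\begin{proposition}
\label{prop: symbol}
For all $k\in\Z$ we have
$$
[F_{\s_k}]=\UU^{k(k+1)/2}\prod_{i=1}^nV_i^{\lambda_i(\lambda_i-1)/2-k\lambda_i}.
$$
\end{proposition}

\begin{proof}
Setting all $V_i=1$ removes the basepoints $z_i$ from the triangle count and leaves the map of Theorem \ref{thm: blowup}. So the symbol is nonzero, and it is enough to find its degrees.

We have $E\cdot E=-1$, $\widehat{\Sigma}_i=-\lambda_iE$, $\chi(W)=1$ and $\sigma(W)=-1$. Theorem \ref{thm: grading} gives
$$
\gr_{\w}(F_{\s_k})=\frac{1-(2k+1)^2}{4}=-k(k+1),\qquad
A_i(F_{\s_k})=\frac{-(2k+1)\lambda_i+\lambda_i\sum_j\lambda_j}{2}.
$$
Blowing down $K$ adds $\lambda_i\lambda_j$ to $\lk(L_i,L_j)$. Thus the terms with $j\ne i$ disappear in the normalized grading, and $\overline{A}_i$ changes by $\frac12\left(\lambda_i^2-(2k+1)\lambda_i\right)$.
\end{proof}

\subsection{Crossing changes}

Consider a positive crossing between $L_i$ and $L_j$, $i<j$. It becomes negative after blowing down a small circle $K$ around the two strands, with $\lambda_i=-1$, $\lambda_j=1$ and the other linking numbers zero. By definition, $\psi_k$ is the corresponding map $F_{\s_k}$. Proposition \ref{prop: symbol} gives
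\begin{equation}
\label{eq: psi}
[\psi_k]=\UU^{k(k+1)/2}V_i^{k+1}V_j^{-k},\qquad\text{in particular}\quad[\psi_0]=V_i,\quad[\psi_{-1}]=V_j.
\end{equation}
The Alexander degree of $\psi_k$ is $(k+\frac12)(\ee_i-\ee_j)$, so our indexing agrees with \cite{AGL}. Its total degree is $k(k+1)$. Hence $\Psi_{ij}$ is well defined on completions, as the limit of the partial sums
$$
\Psi_{ij}^{(N)}=\sum_{k=0}^N(-1)^k(\psi_k-\psi_{-1-k}).
$$

\begin{lemma}
\label{lem: unit}
We have $[\Psi^{(N)}_{ij}]=(V_i-V_j)\,\tau_{ij}^{(N)}$, where the elements $\tau_{ij}^{(N)}$ lie in $R_{UV}$ and converge to a unit $\tau_{ij}$ of its completion. They do not depend on the link or on the crossing.
\end{lemma}

\begin{proof}
By \eqref{eq: psi}, the symbol of $\psi_k-\psi_{-1-k}$ is $\UU^{k(k+1)/2}(V_iV_j)^{-k}(V_i^{2k+1}-V_j^{2k+1})$. Dividing by $V_i-V_j$, we find
$$
\tau_{ij}^{(N)}=\sum_{k=0}^N(-1)^k\,\UU^{k(k+1)/2}\sum_{s=-k}^{k}(V_i/V_j)^s.
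$$
Since $\UU V_i/V_j=V_iU_j$, $\UU V_j/V_i=U_iV_j$ and $|s|\le k(k+1)/2$, the $k$-th summand belongs to $R_{UV}$. It has total degree $k(k+1)$, and for $k=0$ it equals $1$.
\end{proof}

A negative crossing is made positive by blowing down a circle with $\lambda_i=\lambda_j=1$. The resulting maps are denoted by $\phi_k$. They appear only in Theorem \ref{thm: L space splitting}(a).

\subsection{Full twists}

Present $O_n$ as the closure of the trivial braid and let $K$ be the braid axis, so that all $\lambda_i=1$. Blowing down $K$ inserts a positive full twist and produces $T(n,n)$. We \emph{define}
$$
a_r=F_{\s_r}(1)\in\cHFL(T(n,n)).
$$
By Proposition \ref{prop: symbol},
\begin{equation}
\label{eq: g}
\iota(a_r)=g_r:=\UU^{r(r+1)/2}(V_1\cdots V_n)^{-r}.
\end{equation}

\section{The torus link $T(n,n)$}
\label{sec: torus}

\subsection{The image of the splitting map}

Let $M\subset\Lambda$ be the $R_{UV}$-submodule generated by $g_0,\ldots,g_{n-1}$. It also contains $g_n=U_1\cdots U_n\,g_{n-1}$. The following lemma is the main point of the paper. It is proved in Section \ref{sec: key}.

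\begin{lemma}
\label{lem: key}
If $f\in\Lambda$ and $\delta f\in R_{UV}$, then $f\in M$. In other words, $R_{UV}\cap\delta\Lambda\subset\delta M$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Lemma \ref{lem: key}, an ideal $I\subset R_{UV}$ which satisfies
\begin{equation}
\label{eq: sandwich}
\delta M\subset I\subset\delta\Lambda
\end{equation}
is equal to $\delta M$. We check \eqref{eq: sandwich} for $I=\Imm\Omega^0$ and for $I=\J$.

{\bf Step 1:} By \eqref{eq: psi}, the symbol of $\Psi^0_{ij}$ is $V_i-V_j$, so $[\Omega^0]=\delta$. On $\cHFL(O_n)$ the map $\iota$ is the inclusion, and \eqref{eq: symbol} becomes
\begin{equation}
\label{eq: Omega}
\Omega^0(x)=\delta\,\iota(x).
\end{equation}
Thus $\Omega^0$ is independent of the splitting sequence, and it is injective by Theorem \ref{thm: L space}(a),(b). Its image lies in $\delta\Lambda$ and contains all $\Omega^0(a_r)=\delta g_r$. This is \eqref{eq: sandwich} for $\Imm\Omega^0$.

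{\bf Step 2:} View $\Delta_S$ as an element of $\Lambda$. The substitution $V_i=V_j$ makes two rows of its matrix equal, so $V_i-V_j$ divides $\Delta_S$. The elements $V_i-V_j$, $i<j$, are pairwise non-associate primes of the unique factorization domain $\Lambda$. Hence $\J\subset\delta\Lambda$.

Up to sign, $\delta$ is the determinant of the matrix with rows $(1,V_i,\ldots,V_i^{n-1})$. Given $0\le r\le n-1$, multiply the $i$-th row by $V_i^{-r}$ for each $i$, and multiply the first $r$ columns by $\UU^r,\UU^{r-1},\ldots,\UU$ respectively. The determinant is multiplied by $g_r$, so
$$
\delta g_r=\pm\det\left(U_i^{r},\ \ldots,\ U_i,\ 1,\ V_i,\ \ldots,\ V_i^{n-1-r}\right)_{1\le i\le n}\in\J.
$$
This is \eqref{eq: sandwich} for $\J$. We conclude that $\Imm\Omega^0=\delta M=\J$, which proves (a).

{\bf Step 3:} Let $\Omega^{(N)}$ be the composition of the maps $\Psi_{ij}^{(N)}$ along the splitting sequence. By \eqref{eq: symbol}, Lemma \ref{lem: unit} and \eqref{eq: Omega},
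$$
\Omega^{(N)}(x)=\Big(\prod_{i<j}\tau_{ij}^{(N)}\Big)\,\delta\,\iota(x)=\Big(\prod_{i<j}\tau_{ij}^{(N)}\Big)\,\Omega^0(x).
$$
Letting $N\to\infty$, we see that $\Omega$ is the completion of $\Omega^0$ multiplied by the unit $\prod_{i<j}\tau_{ij}$. In particular, it is independent of the splitting sequence. Since $\widehat{R}$ is flat over $R$, part (b) follows from (a).
\end{proof}

\begin{corollary}
\label{cor: generators}
The elements $a_0,\ldots,a_{n-1}$ generate $\cHFL(T(n,n))$.
\end{corollary}

\begin{proof}
The injective map $\Omega^0$ takes them to generators of its image $\delta M$.
\end{proof}

\subsection{Proof of Lemma \ref{lem: key}}
\label{sec: key}

\begin{proof}
We show that every monomial $\mu=\UU^mV^{\kk}$ appearing in $f$ lies in $M$. Permuting the indices preserves $R_{UV}$, $M$ and $\pm\delta$, so we may assume $k_1\le\cdots\le k_n$. The sequence $k_i+i$ is increasing. Let $r\in\{0,\ldots,n\}$ be the number of its nonpositive terms. Then $k_r+r\le0$ if $r>0$, and $k_{r+1}+r+1\ge1$ if $r<n$. Therefore
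\begin{equation}
\label{eq: signs}
k_i+r\le0\quad\text{for}\ i\le r,\qquad k_i+r\ge0\quad\text{for}\ i>r.
\end{equation}
Using $U_i=\UU V_i^{-1}$ and $\binom{r+1}{2}+\binom{r}{2}=r^2$, we can write
\begin{equation}
\label{eq: factor}
\mu=g_r\cdot\UU^{e}\prod_{i\le r}U_i^{-(k_i+r)}\prod_{i>r}V_i^{k_i+r},\qquad e=m+k_1+\cdots+k_r+\binom r2 .
\end{equation}
Since $g_r\in M$, by \eqref{eq: signs} it suffices to show that $e\ge0$.

Grade $\Lambda$ by giving weight $1$ to $\UU,V_1,\ldots,V_r$ and weight $0$ to $V_{r+1},\ldots,V_n$. For nonzero $q\in\Lambda$, let $\nu(q)$ be the least weight of a monomial of $q$. As $\Lambda$ is a domain, $\nu(qq')=\nu(q)+\nu(q')$. Every $U_i$ has weight $0$ or $1$, so $\nu\ge0$ on $R_{UV}$. For $i<j$, the number $\nu(V_i-V_j)$ is $1$ if $j\le r$ and $0$ otherwise, so $\nu(\delta)=\binom r2$. Consequently
\[
0\le\nu(\delta f)=\binom r2+\nu(f)\le\binom r2+\nu(\mu)=e.\qedhere
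\]
\end{proof}

\subsection{Further consequences}

\begin{proof}[Proof of Corollary \ref{cor: intersection}]
Let $I=\bigcap_{i<j}(U_i-U_j,V_i-V_j)$. Modulo $(U_i-U_j,V_i-V_j)$ the matrix defining $\Delta_S$ has two equal rows, so $\delta M=\J\subset I$. In $\Lambda$, the element $U_i-U_j=-\UU(V_iV_j)^{-1}(V_i-V_j)$ is a multiple of $V_i-V_j$, so $I\subset\delta\Lambda$ as in Step 2. Thus $I$ satisfies \eqref{eq: sandwich}.
\end{proof}

\begin{remark}
The $h$-function of $T(n,n)$ in normalized Alexander degree $\kk$ is the least $m$ with $\UU^mV^{\kk}\in M$. Since $\delta M\subset R_{UV}$, the proof of Lemma \ref{lem: key} shows that $\UU^mV^{\kk}\in M$ if and only if $e\ge0$ in \eqref{eq: factor}. For $k_1\le\cdots\le k_n$ the least such $m$ is $\sum_i[1-i-k_i]_+$. This recovers the formula of \cite{GH}, just as Corollary \ref{cor: generators} recovers the generators of \cite{BLZ}.
\end{remark}

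\section{Link splitting maps and integer points}
\label{sec: splitting}

\subsection{Sums of segments}

The next lemma is classical. It is a form of the theorems of Landau \cite{Landau} and Hakimi \cite{Hakimi} on outdegrees in oriented graphs, and we include the usual rounding argument.

\begin{lemma}
\label{lem: rounding}
Let $P$ be a Minkowski sum of finitely many segments of the form $[\ee_i,\ee_j]$, $i\ne j$, with repetitions allowed. The integer points of $P$ are exactly the sums obtained by taking one endpoint from each segment.
\end{lemma}

\begin{proof}
Such sums are clearly integer points of $P$. Conversely, write $\pp\in P\cap\Z^n$ as a sum of one point from each segment, using as few interior points as possible. Form a multigraph on $\{1,\ldots,n\}$ with an edge $ij$ for each segment $[\ee_i,\ee_j]$ whose chosen point is interior. The coordinates of $\pp$ are integers, so no vertex has degree one. If there is an edge, there is therefore a cycle $i_1,\ldots,i_s,i_{s+1}=i_1$, possibly with $s=2$. For each $b$, add $t(\ee_{i_b}-\ee_{i_{b+1}})$ to the point belonging to the $b$-th edge of the cycle. The sum remains $\pp$. Increasing $t$ from $0$ until one of the points first reaches an endpoint contradicts minimality.
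\end{proof}

\subsection{L-space links}

Let $\Split(L)$ be the split union of the components of $L$, and put $\ell_{ij}=\lk(L_i,L_j)$. If distinct components cross only positively, then $L_i$ passes under $L_j$ exactly $\ell_{ij}$ times, and changing these crossings for all $i<j$ yields $\Split(L)$. For such $L$, a homogeneous splitting map is any composition $\cHFL(L)\to\cHFL(\Split(L))$ of maps $\psi_0$ and $\psi_{-1}$. It necessarily has $\ell_{ij}$ factors for each pair $i<j$. Define
$$
P_L=\sum_{i<j}\ell_{ij}\,[\ee_i,\ee_j].
$$

\begin{theorem}[{\cite[Theorem 1.6]{AGL}}]
\label{thm: L space splitting}
Let $L$ be an L-space link.
\begin{itemize}
\item[(a)] Two compositions $\cHFL(L)\to\cHFL(\Split(L))$ of maps $\psi_k,\phi_k$ with the same Alexander and Maslov degrees are equal. Every such composition is injective.
\item[(b)] Suppose that distinct components of $L$ cross only positively. Then the rule $[F]=V^{\pp}$ defines a bijection between the homogeneous splitting maps $F$ and the points $\pp\in P_L\cap\Z^n$.
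\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{thm: L space}(c), large surgeries on $\Split(L)$ are connected sums of L-spaces, so $\Split(L)$ is an L-space link. Hence $\iota$ is injective for both $L$ and $\Split(L)$. By \eqref{eq: symbol}, a map between their homologies is determined by its symbol, and is injective if the symbol is nonzero.

In (a), the symbol is a monomial by Proposition \ref{prop: symbol}, and so it is determined by the degrees. In (b), each factor belonging to the pair $i<j$ contributes $V_i$ or $V_j$ to the symbol, by \eqref{eq: psi}, and either may be chosen. By Lemma \ref{lem: rounding}, the exponents that occur are the integer points of $P_L$.
\end{proof}

\subsection{Integer points in permutahedra}

\begin{proof}[Proof of Theorem \ref{thm: permutahedron}]
The Newton polytope of $\delta$ is $\sum_{i<j}[\ee_i,\ee_j]$ by the product formula, and it is $P_n$ by the expansion of the Vandermonde determinant. So $P_{T(n,n)}=P_n$. By Theorem \ref{thm: L space splitting}, the homogeneous splitting maps are exactly the injective maps
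$$
\Omega_{\pp}(x)=V^{\pp}\,\iota(x),\qquad \pp\in P_n\cap\Z^n.
$$
The map $\Omega_{\pp}$ changes $\overline{A}$ by $\pp$, and therefore changes $A$ by $\pp-\left(\frac{n-1}{2},\ldots,\frac{n-1}{2}\right)$. On the generators from Corollary \ref{cor: generators}, equation \eqref{eq: g} gives
$$
\Omega_{\pp}(a_r)=\UU^{\binom{r+1}{2}}\prod_{i=1}^nV_i^{p_i-r}.
$$
Substituting $V_i^{-1}=\UU^{-1}U_i$ in the factors with $p_i<r$ yields the stated formula.
\end{proof}

\begin{example}
Let $n=3$, so that $g_0=1$, $g_1=\UU(V_1V_2V_3)^{-1}$ and $g_2=\UU^3(V_1V_2V_3)^{-2}$. The vertex $(2,1,0)$ of the hexagon $P_3$ sends $a_0,a_1,a_2$ to $V_1^2V_2$, $V_1U_3$, $U_2U_3^2$. The center $(1,1,1)$ sends them to $V_1V_2V_3$, $\UU$, $U_1U_2U_3$. These values agree with \cite[Section 6.1]{AGL}.
\end{example}

\end{document}
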